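# Diffusion and subdiffusion in the random-field Heisenberg chain with random dephasing: Rigorous bounds, Griffiths effects, and the absence of localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the boundary-driven random-field Heisenberg chain has both a diffusive and a subdiffusive phase when dephasing acts on a random set of sites. Taylor and Scardicchio observed such a transition numerically in the non-interacting chain. Let $W$ be the disorder strength and $p$ the fraction of sites without dephasing. We show that Ohm's law holds when $p$ is below an inverse power of $2+W$. At strong disorder, transport is subdiffusive and the resistance has a heavy tail when $p$ is above another inverse power of $W$. For every $p<1$ the resistance grows at most polynomially with length, so any positive density of dephasing sites excludes an insulating phase. At strong disorder and $p\le 1/2$, the resistance exponent is of order $\max(1,\ln W/\ln(1/p))$. This is the Griffiths prediction up to absolute constants.

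## I. Introduction

Subdiffusion in disordered chains is usually attributed to Griffiths effects: rare insulating segments dominate a sum of resistances in series [1]. A diffusion–subdiffusion transition has been seen numerically in the disordered Heisenberg chain [2], but the heavy-tailed resistance distributions required by this explanation were not found [3].

Taylor and Scardicchio [4] proposed a controlled setting for the question, an Anderson insulator with dephasing on random sites. They found the transition numerically and explained it by solving a semiclassical resistor model. Turkeshi *et al.* [5] studied related non-interacting models. With interactions and dephasing on every site, numerics indicate diffusion [6].

The closest rigorous results for interacting chains bound transport from above only. De Roeck, Huveneers and Olla [7] proved subdiffusion for sparse interactions. De Roeck, Giacomin, Huveneers and Prośniak [8] proved anomalous heat conduction at strong disorder by constructing rare localized regions; see also [9]. A transition also needs a diffusive phase, and this requires showing that no long interacting cluster is too good an insulator.

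In this paper we establish both phases for the nearest-neighbor Heisenberg chain with on-site noise. Section II gives the model and the results. Section III bounds how insulating one cluster can be. Section IV derives the bounds for the whole chain, and Section V discusses what remains open.

## II. Random dephasing model

The Hamiltonian is

$$H=\sum_{x=1}^{L-1}\vec\sigma_x\cdot\vec\sigma_{x+1}+\sum_{x=1}^Lh_x\sigma^3_x ,\tag{1}$$

with independent fields $h_x$ uniform on $[-W,W]$. The state evolves by

$$\dot\rho=-i[H,\rho]+\sum_x\gamma_x(\sigma^3_x\rho\sigma^3_x-\rho)+2\Gamma\sum_\pm\Big((1\pm\mu)\mathcal D[\sigma_1^\pm]+(1\mp\mu)\mathcal D[\sigma_L^\pm]\Big)\rho ,\tag{2}$$

where $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. Independently for each site, $\gamma_x=0$ with probability $p$ and $\gamma_x=\gamma$ otherwise.

The steady current is $j=4\Gamma(\mu-\operatorname{tr}\rho\sigma_1^3)$. The conductance is $G=dj/d\mu$ at $\mu=0$, and the resistance is $R_L=1/G$.

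### A. Results: Diffusion–subdiffusion transition

**Theorem 1.** There are absolute constants $a,c_0,c_1,W_0>0$ such that the following holds for all $\gamma,\Gamma>0$ and $0\le p<1$. Write $p_2=p(2-p)$.

1. *Diffusion.* If $p_2<(2+W)^{-a}$, then almost surely
$$0<\liminf_{L\to\infty}R_L/L\le\limsup_{L\to\infty}R_L/L<\infty .$$
2. *No localization.* For every $W$, almost surely
$$1\le\liminf_{L\to\infty}\frac{\ln R_L}{\ln L}\le\limsup_{L\to\infty}\frac{\ln R_L}{\ln L}\le\beta_+:=\max\Big(1,\frac{a\ln(2+W)}{\ln(1/p_2)}\Big).$$
3. *Subdiffusion and heavy tails.* Let $W\ge W_0$, $p>0$ and
$$\beta_-:=\frac{c_0\ln W}{\ln(1/p)+W^{-c_1}} .$$
Then $\liminf\ln R_L/\ln L\ge\beta_-$ almost surely. Moreover, for each $0<\beta<\beta_-$ there is an $r_0$ such that
$$\mathbb P(R_L\ge r)\ge1-\exp(-Lr^{-1/\beta}),\qquad r_0\le r\le e^L .$$

Parts 1 and 2 hold for every configuration of fields in $[-W,W]$. At strong disorder the chain is therefore diffusive for $p<\frac12(2+W)^{-a}$ and subdiffusive for $p>2W^{-c_0}$, whatever the dephasing rate.

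### B. Relationship with the non-interacting model

Deleting the $\sigma^3\sigma^3$ terms and setting $\mu=1$ gives the model of Ref. [4]. There $j$ is linear in $\mu$, so $R_L$ is the same quantity up to normalization. The semiclassical model of Ref. [4] has $\beta=\max(1,1/[\xi\ln(1/p)])$, with $1/\xi\sim\ln W$ at strong disorder. For $p\le1/2$ and $W\ge W_0$, Theorem 1 bounds the interacting exponent above and below by absolute multiples of this expression.

The new difficulty comes from the many-body bandwidth. A cluster of $n$ interacting spins has transition frequencies of order $n$. Passing information through it one site at a time gives only a bound $(Cn)^{Cn}$ on its resistance. Clusters occur with probability $p^n$, so this bound has infinite mean for every $p>0$. An exponential bound is needed.

### C. Linear response

Let $\langle A,B\rangle$ be the normalized trace of $A^\dagger B$, with norm $\|\cdot\|$. Let $\|\cdot\|_\infty$ be the operator norm, and let $M=\sum_x\sigma^3_x$. Writing $\rho=2^{-L}(1+\mu X+\dots)$ gives

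$$i[H,X]+\mathcal SX+\mathcal B_1(X-M)+\mathcal B_L(X+M)=0,\tag{3}$$

where

$$\mathcal SY=\sum_x\gamma_x(Y-\sigma^3_xY\sigma^3_x),\qquad \mathcal B_xY=\Gamma\sum_{a=1,2}(Y-\sigma^a_xY\sigma^a_x).$$

A solution of the homogeneous equation is trivial on site 1 and commutes with $H$, so it is a scalar by Proposition 2 below. Hence the steady state is unique and smooth near $\mu=0$.

The local voltage is $V_x=\langle\sigma^3_x,X\rangle$, and $G=4\Gamma(1-V_1)$. In the bulk, put $d_x=\|[\sigma_x^3,X]\|$ on dephasing sites and $d_x=0$ otherwise. At the ends, put $d_1=\sum_a\|[\sigma^a_1,X-M]\|$ and $d_L=\sum_a\|[\sigma^a_L,X+M]\|$.

Pairing (3) with $M$ gives $V_L=-V_1$. Pairing it with $X$ gives

$$\langle X,\mathcal SX\rangle+\langle X-M,\mathcal B_1(X-M)\rangle+\langle X+M,\mathcal B_L(X+M)\rangle=2G .$$

Since $\langle Y,Y-\sigma Y\sigma\rangle=\frac12\|[\sigma,Y]\|^2$ for a Pauli matrix $\sigma$, we obtain

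$$\sum_xd_x^2\le CG,\qquad V_1-V_L=2-G/2\Gamma .\tag{4}$$

## III. Exponential bound for a single cluster

For an operator $X$ on $n$ sites, let $X_y$ be its component on Pauli strings whose leftmost nontrivial site is $y$.

**Proposition 2.** There is an absolute constant $a_0$ with the following property. Let $q=(2+W)^{a_0}$, and let $H$ be (1) on $n$ sites with arbitrary $|h_y|\le W$. Then for all real $\nu$ and all $X$,

$$\|X-\langle1,X\rangle1\|\le q^n\big(\|[H,X]+\nu X\|+\|X_1\|\big).$$

The proof uses exponential weights, in the manner of Carleman [10]. Sorting Pauli strings by their ends is familiar from non-integrability proofs [11]. The operator $S_1$ below builds the nested cross products found in the Heisenberg charges [12], and (7) is a form of Sutherland's identity [13].

### A. Algebra of strings

Extend the chain to all sites $y\le n$, with $h_y=0$ for $y\le0$. Let $\mathcal V_y$ be the span of strings with leftmost site $y$. We work in $\bigoplus_y\mathcal V_y$. For $Z$ supported to the right of $y$, define

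$$S_0(\sigma^b_yZ)=\sigma^b_{y-1}Z,\qquad S_1(\sigma^b_yZ)=\tfrac{i}{\sqrt2}\epsilon_{abc}\sigma^a_{y-1}\sigma^c_yZ .$$

These are isometries with orthogonal ranges. Let $K=8^{-1/2}([H,\cdot]+\nu)$. On $\mathcal V_y$ we use the following notation:

- $K_>$ is the part of $K$ acting on sites $>y$, including $\nu$.
- $h$ is multiplication by $h_y$.
- $l,l',k'$ are $8^{-1/2}$ times the commutators with $\sigma^3_y$, $\sigma^3_{y+1}$, $\vec\sigma_{y+1}\cdot\vec\sigma_{y+2}$, respectively. They are zero if a site is absent.

The Pauli algebra gives

$$[\vec\sigma\cdot\vec\sigma,1\otimes\sigma^b]=-[\vec\sigma\cdot\vec\sigma,\sigma^b\otimes1]=2i\epsilon_{abc}\sigma^a\otimes\sigma^c,$$
$$[\vec\sigma\cdot\vec\sigma,\sigma^a\otimes\sigma^c]=2i\epsilon_{ace}(1\otimes\sigma^e-\sigma^e\otimes1).$$

It follows that

$$K=K_>+hl+S_1+S_1^\dagger-g,\qquad g=S_1S_0^\dagger+S_0S_1^\dagger .\tag{5}$$

Fix a small $s>0$. Put $c_\pm=\pm\sqrt{1-s^2}$, and define the isometries $S_\pm=c_\pm S_1+sS_0$. We omit the sign when a formula holds for both. The range of $S_1$ is antisymmetric in its first two sites, so

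$$[K_>,S]=k'S+l'Sh,\qquad (l+l')S=Sl,\qquad S^\dagger l'S=\tfrac{c^2}2l .\tag{6}$$

From $S_1^2\sigma^b=\frac12(\sigma^b\otimes\vec\sigma\cdot\vec\sigma-\sigma^a\otimes\sigma^b\otimes\sigma^a)$ we get $k'S_1^2=\frac12(S_0S_1-S_1S_0)$. Also $k'S_0^2=k'(S_0S_1+S_1S_0)=0$. With the self-adjoint operator $m=S^\dagger k'S$, these give

$$k'S^2=\tfrac c2(S_0S-SS_0),\qquad mS=\tfrac c2(sS-S_0),\qquad S^\dagger mS=0 .\tag{7}$$

Define a running average of the field by $\eta_y=0$ for $y\le0$ and

$$\eta_y=\eta_{y-1}+\tfrac{c^2}2\kappa_y,\qquad\kappa_y=h_y-\eta_{y-1}.$$

Then $|\eta_y|\le W$ and $h_y-\eta_y=(1-c^2/2)\kappa_y$. Regard $\eta$ and $\kappa$ as multiplication operators, like $h$. The operator

$$B=K_>+m+\eta l$$

is self-adjoint and preserves each $\mathcal V_y$. By (6),

$$A:=[B,S]=A_0+F\kappa,\qquad A_0=k'S+[m,S],\qquad F=l'S-\tfrac{c^2}2Sl .$$

These operators satisfy

$$S^\dagger A=0,\qquad A_0S=0,\qquad \|Fv\|\ge 8^{-1/2}|c|\,\|v\| .\tag{8}$$

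The two identities follow from (6) and (7). For the inequality, the part of $Fv$ that is nontrivial and symmetric on its first two sites is $\frac c2(l'-l)S_1v$. An antisymmetric pair carries two different eigenvalues of $l$, and these differ by at least $2/\sqrt8$.

In this section $C$ denotes constants bounded by a fixed power of $2+W$, uniformly in $n$, $\nu$ and $s$. The operators $S_0,S_1,m,l,A_0,F$ involve a bounded number of sites at the left end of a string. They and their commutators with $K_>$ therefore have norm at most $C$.

Using $A_0=A_0(1-S)$, $[B,A_0]S=-A_0A$ and $[B,F\kappa]=[B,F]\kappa$, we obtain

$$\|Av\|+\|[B,A]v\|\le C\big(\|(1-S)v\|+\|\kappa v\|\big).\tag{9}$$

### B. The weighted equation

Choose

$$w^{-1}=s-\frac{c^2}{2s},\qquad\lambda_\pm=\frac{c_\pm}{2s}+\frac{c_\pm s}2-wc_\pm .$$

Thus $\lambda_-=-\lambda_+$, and both $|w|$ and $1/|\lambda|$ are comparable to $s$. Put $u_y=w^yX_y$. By (5),

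$$\mathcal Lu=r,\qquad\mathcal L=K_>+hl+w^{-1}S_1+wS_1^\dagger-g .$$

Here $\|r\|\le\|[H,X]+\nu X\|+\|X_1\|$, with $H$ the original $n$-site Hamiltonian. The term $\|X_1\|$ comes from the added bond $(0,1)$.

Substituting (7), $gS=sS_1+cS_0$ and $S_1^\dagger S=c$ gives, for either sign,

$$\mathcal L=B-\lambda S+(h-\eta)l+N(1-S),\qquad N=w(c+S_1^\dagger)-m-g .\tag{10}$$

To separate the two signs, define

$$J=c_+S_1+\frac s{c_+}S_0S_1^\dagger,\qquad T_\pm=1-\frac s{c_\pm}S_0S_1^\dagger .$$

Direct multiplication gives $1\mp J=T_\pm(1-S_\pm)$. Hence

$$\pm[\mathcal L,J]=T_\pm[\mathcal L,S_\pm]-[\mathcal L,T_\pm](1-S_\pm).$$

We have $\|[\mathcal L,T]\|\le C$, because $s/|w|$ is bounded. By (10),

$$[\mathcal L,S]=A+[(h-\eta)l,S]+[N,S](1-S).$$

Finally, $\|\kappa Sv\|\le\|\kappa v\|+C\|(1-S)v\|$. Together with (9), these show that for either sign and every $v$,

$$\|[\mathcal L,J]v\|\le C\big(\|(1-S)v\|+\|\kappa v\|\big).\tag{11}$$

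Now put $v_\pm=\frac12(1\pm J)u$ and $D_\pm=(1-S_\pm)v_\pm$, and define

$$d=\|D_+\|+\|D_-\|,\qquad E=s\big(d+\|\kappa v_+\|+\|\kappa v_-\|+\|r\|\big).$$

Since $T_+D_+=T_-D_-=\frac12(1-J^2)u$, we have $\|D_+-D_-\|\le Csd$.

Rescale by setting $b=B/\lambda$, $z=b-1$ and $\hat A=A/\lambda=[b,S]$. We have

$$\mathcal Lv_\pm=\tfrac12(1\pm J)r\pm\tfrac12[\mathcal L,J](v_++v_-).$$

Equations (9)–(11) then give, for each sign,

$$f:=(b-S)v=zv+D,\qquad\|f\|+\|\hat Av\|\le CE,\qquad\|[b,\hat A]v\|\le CsE .\tag{12}$$

### C. Proof of Proposition 2

*Step 1: $d\le CE$.* By (8), $S^\dagger zS=z$. Insert $Sv=v-D$ into $\langle Sv,zSv\rangle=\langle v,zv\rangle$ and use $zv=f-D$. This gives

$$\langle D,(1+b)D\rangle=2\operatorname{Re}\langle D,f\rangle .\tag{13}$$

Also $(b-S)D=(1-S)f-\hat Av$, so $\|bD\|\le\|D\|+CE$.

Add (13) for the two signs. Since $\|b_++b_-\|\le Cs$ and $\|D_+-D_-\|\le Csd$, the terms containing $b_\pm$ cancel up to $Csd(d+E)\le CdE$. Hence $d^2\le CdE$, and

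$$d+\|zv\|\le CE .\tag{14}$$

*Step 2: $\|\hat Av\|\le Cs^{1/4}E$.* Let $\chi=(1+z^2/s)^{-1}$ and $\tilde v=\chi v$. Then $\|z\chi\|\le\sqrt s$ and $\|v-\tilde v\|\le CE/\sqrt s$. We have

$$[\chi,S]=-s^{-1}\chi[z^2,S]\chi,\qquad[z^2,S]=2\hat Az+[b,\hat A].$$

Use (12) and (14), together with $\|\hat A\|\le Cs$ and $\|[b,\hat A]\|\le Cs^2$. They give $\|[z^2,S]\tilde v\|\le CsE$. Therefore

$$\|z(1-S)\tilde v\|\le\|z\chi D\|+\|z[\chi,S]v\|\le C\sqrt s\,E .$$

By (8), the two terms in $zS\tilde v=Sz\tilde v+\hat A\tilde v$ are orthogonal. So

$$\|\hat A\tilde v\|^2=\|z\tilde v-z(1-S)\tilde v\|^2-\|z\tilde v\|^2\le C\sqrt s\,E^2 .$$

Since $\|\hat A(v-\tilde v)\|\le C\sqrt sE$, the claim follows.

*Step 3.* We have $F\kappa v=Av-A_0D$. By (8) and the first two steps,

$$s\|\kappa v\|\le C(\|\hat Av\|+sd)\le Cs^{1/4}E .$$

Thus $E\le Cs^{1/4}E+s\|r\|$. Choose $s$ to be a sufficiently large inverse power of $2+W$. Then $E\le2s\|r\|$, and so $d\le C\|r\|$.

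The recursion $v_y=D_y+Sv_{y+1}$ ends at $y=n$, so $\|v_y\|\le\sqrt n\,d$ for $1\le y\le n$. As $u=v_++v_-$, we conclude that $\|X_y\|\le C\sqrt n\,|w|^{-y}\|r\|$. Summing over $y$ proves the proposition. ∎

## IV. Resistance of the chain

From now on $X$ is the solution of (3), and constants may depend on $W,\gamma,\Gamma$.

Call a bond $(2j,2j+1)$ a *cut* if both its sites dephase. The cuts divide the half-line into *blocks*. Their lengths $n_k$ are independent and even, with $\mathbb P(n_k>2j)=p_2^j$. The last block meeting $[1,L]$ is truncated at $L$, but $n_k$ always denotes the untruncated length.

### A. Upper bound

Let $I$ be a union of consecutive blocks, and let $X_I$ be the normalized partial trace of $X$ onto $I$. Let $\varepsilon(I)$ be the sum of $d_x$ over $I$ and its neighboring sites. For $O$ supported in $I$, put $e(O)=\|[O,X_I]\|$. Then

$$e(OO')\le\|O\|_\infty e(O')+\|O'\|_\infty e(O).$$

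Take the partial trace of (3). Dissipators outside $I$ drop out, and those inside contribute at most $C\varepsilon(I)$. Consider a boundary cut with outer site $x$ and inner site $y$. Its term $\sigma_x^3\sigma_y^3$ contributes at most $d_y$. Its other terms see only the part of $X$ that anticommutes with $\sigma^3_x$, and contribute at most $Cd_x$. Hence $e(H_I)\le C\varepsilon(I)$.

The transverse exchange on a cut $(x,x+1)$ inside $I$ equals $-\frac14[\sigma^3_x,[\sigma^3_{x+1},H_I]]$. Let $H'$ be $H_I$ with all cuts deleted. Then

$$e(\text{swap across a cut})\le C|I|\,\varepsilon(I),\qquad e(H')\le C|I|^2\varepsilon(I).\tag{15}$$

**Lemma 3.** Let $\Lambda$ be a block of length at most $n$, with first site $x_0$. Let $H'=H_\Lambda+H_{\rm rest}$, where $H_{\rm rest}$ acts outside $\Lambda$. Let $O$ be a $\sigma^3_x$ or a nearest-neighbor swap in $\Lambda$. Then for every $Y$,

$$\|[O,Y]\|\le(Cn)^n\big(\|[H',Y]\|+\|[\sigma^3_{x_0},Y]\|\big),\tag{16}$$
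$$\|[O,Y]\|\le2q^n\Big(\|[H',Y]\|+\sum_\pm\|[\sigma^\pm_{x_0},Y]\|\Big).\tag{17}$$

*Proof.* Expand $Y$ in orthonormal eigenoperators of $[H_{\rm rest},\cdot]$. This reduces the problem to operators $Y$ on $\Lambda$, with $[H',Y]$ replaced by $K_\nu Y=[H_\Lambda,Y]+\nu Y$. Then (17) follows from Proposition 2.

For (16) we make the propagation argument of Ref. [14] quantitative. If $|\nu|>2\|H_\Lambda\|_\infty+1$, then $\|Y\|\le\|K_\nu Y\|$ and we are done. Otherwise $\|K_\nu\|\le Cn$, and we use

$$[[H_\Lambda,O],Y]=K_\nu[O,Y]-[O,K_\nu Y].$$

Let $t_x$ be the transverse exchange on $(x,x+1)$, and let $j_x=[t_x,\sigma^3_x]$. Then

$$j_x=j_{x-1}+[H_\Lambda,\sigma^3_x],\qquad t_x\propto[\sigma^3_x,j_x],\qquad\sigma^3_x-\sigma^3_{x+1}\propto[t_x,j_x],$$

with $j_{x_0-1}=0$. Each step to the right therefore costs a factor $Cn$. ∎

The dephasing operators conserve $M$, so they do not directly control the terms $\sigma^\pm_{x_0}$ in (17). The Appendix deals with this by using nearby blocks as a finite reservoir of spins. Let $N_k$ be the total length of those among the $n_k^5$ blocks before block $k$ that are longer than $\sqrt{n_k}$.

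**Lemma 4.** Suppose $k>n_k^5$, and let $I_k$ be the union of block $k$ and its $n_k^5$ predecessors. The voltage drops across block $k$ and across the cut on its left are at most $C(32q)^{n_k+N_k}\varepsilon(I_k)$.

Let $x_k$ be the last site of block $k$ in $[1,L]$. Since $|I_k|\le n_k^6+n_k+N_k$,

$$\varepsilon(I_k)\le C2^{n_k+N_k}\sum_x\frac{d_x}{1+|x-x_k|^2}.$$

By Borel–Cantelli, almost surely only finitely many blocks have $k\le n_k^5$. By (15) and (16), their total voltage drop is at most $C_\omega\sqrt G$, where $C_\omega$ is random but independent of $L$.

Sum all the drops, and apply the Cauchy–Schwarz and Young inequalities together with (4). This yields

$$R_L\le C_\omega'+C\sum_{k\le L}Q^{\,n_k+N_k},\qquad Q=(64q)^2 .\tag{18}$$

Extend $(n_k)$ to all integers $k$, so that the summands form a stationary ergodic sequence. Let $0<\theta\le1$ satisfy $Q^{2\theta}p_2<1$. Then

$$\mathbb E\big[Q^{\theta N_k}\mid n_k=n\big]\le\Big(1+\sum_{n'>\sqrt n}\mathbb P(n_1=n')\,Q^{\theta n'}\Big)^{n^5}.$$

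The sum is exponentially small in $\sqrt n$, so the right side is bounded in $n$. Hence $\mathbb E\,Q^{\theta(n_k+N_k)}<\infty$.

The ergodic theorem and subadditivity of $t\mapsto t^\theta$ now give $R_L^\theta=O(L)$ almost surely. Since $Q^2\le(2+W)^a$ with $a=4a_0+24$, this proves the upper bounds in parts 1 and 2.

### B. Lower bound: Griffiths effects

Let $O=\sum_{y\le x}\sigma^3_y+Y$, where $1\le x<L$ and $Y$ is trivial on sites $1$ and $L$. Pairing (3) with $O$ gives

$$G\le|\langle[H,O],X\rangle|+|\langle Y,\mathcal SX\rangle| .\tag{19}$$

If $Z$ anticommutes with $\sigma^3_y$ at a dephasing site $y$, then $|\langle Z,X\rangle|\le\frac12\|Z\|d_y$.

Take $Y=0$ and let $x$ be a dephasing site. Then (19) gives $G\le Cd_x$. Squaring, summing over these sites and using (4) gives $\liminf R_L/L>0$ almost surely. This completes parts 1 and 2.

For part 3 we use the following case of Theorem 1 of Ref. [8].

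> There are constants $g_0,c,c'>0$ with the following property. On $n$ sites, consider $\sum_x\theta_x\sigma^3_x+\sum_I(g/2)^{|I|}W_I$ with $g<g_0$. Here the $\theta_x$ are independent and uniform on $[0,1]$, and each $W_I$ is Hermitian, supported on the interval $I$, with $\|W_I\|_\infty\le1$. With probability at least $e^{-g^{c'}n}$, this Hamiltonian is diagonalized in the $\sigma^3$ basis by a unitary $U$ that is quasi-local in the following sense. For $O$ supported on an interval, both $UOU^\dagger$ and $U^\dagger OU$ can be written as $\sum_{j\ge0}O_j$, where $O_j$ is supported within distance $j$ of that interval and $\|O_j\|_\infty\le g^{cj}\|O\|_\infty$.

Let $\Lambda$ be a block of length $n$, away from sites $1$ and $L$, with no dephasing except at its two end sites. The operator $(H_\Lambda+WM_\Lambda)/2W$ has the form above with $g=\sqrt{6/W}$. For $W\ge W_0$, quasi-locality therefore holds with probability at least $e^{-\delta n}$ and decay $e^{-\alpha j}$, where

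$$\delta=W^{-c_1},\qquad\alpha=c_0\ln W\ge4 .$$

Almost surely, eigenvalues in different magnetization sectors are distinct, because a common shift of the fields moves the sectors at different speeds. The columns of $U$ are then eigenvectors of $M_\Lambda$. Define

$$\mathcal P(O)=U\operatorname{diag}(U^\dagger OU)U^\dagger .$$

This map fixes $M_\Lambda$, and its range commutes with $H_\Lambda$. Taking the diagonal part increases neither norms nor supports. So $\mathcal P(\sigma^3_x)$ is a sum of terms of range $j$ and norm at most $(j+1)e^{-\alpha j}$.

Let $M_{\rm l}$ and $M_{\rm r}$ be the magnetizations of the two halves of $\Lambda$, and put

$$Y=\mathcal P(M_{\rm l})-M_{\rm l}=M_{\rm r}-\mathcal P(M_{\rm r}).$$

Use the first expression at the right end of $\Lambda$ and the second at the left end. At both end sites $y$ we get

$$\|[\sigma^a_y,Y]\|\le Cne^{-\alpha n/2}.$$

Use this $Y$ in (19), with $x$ the last site of the left half. Only the two cuts contribute to $[H,O]$. A cut with outer site $y'$ and inner site $y$ contributes $\sum_a\sigma^a_{y'}[\sigma^a_y,Y]$. Each of these terms anticommutes with $\sigma^3_{y'}$ or with $\sigma^3_y$. The term $\langle Y,\mathcal SX\rangle$ involves only the end sites of $\Lambda$.

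Hence $G\le Cne^{-\alpha n/2}\sqrt G$, that is,

$$R_L\ge C^{-1}n^{-2}e^{\alpha n}.\tag{20}$$

Given a large $r\le e^L$, let $n$ be the smallest even integer for which the right side of (20) is at least $r$. Then $n=(1+o(1))\ln r/\alpha\le L/3$. The chain contains at least $L/3n$ disjoint positions for such a block and its two cuts. Each succeeds independently with probability at least

$$(1-p)^4p^{n-2}e^{-\delta n}=r^{-1/\beta_-+o(1)} .$$

For $\beta<\beta_-$ and large $r$, this exceeds $3nr^{-1/\beta}$. Therefore $\mathbb P(R_L<r)\le\exp(-Lr^{-1/\beta})$. Taking $r=L^{\beta'}$ with $\beta'<\beta$ and applying Borel–Cantelli completes part 3. ∎

## V. Discussion

The two phases found numerically for free particles in Ref. [4] both exist in the interacting chain. Deep in the subdiffusive phase the resistance also has the heavy tail expected from Griffiths effects. The proof does not assume many-body localization of typical samples. Part 3 uses the rare localized regions of Ref. [8], and parts 1 and 2 are self-contained.

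Several questions remain open. We have not shown that the boundaries of the two phases meet at a single $p_c$, and the exponents are determined only up to constants. We have not shown that $R_L/L$ converges in the diffusive phase. The theorem concerns linear response, and Section III uses the isotropy of the exchange. At weak disorder we prove diffusion for small $p$ and polynomial growth for all $p<1$, but we do not decide whether a subdiffusive phase exists there.

## Appendix: Finding the voltage drop across a block

We prove Lemma 4. Write $n=n_k$, $N=N_k$ and $\varepsilon=\varepsilon(I_k)$. If $\tau$ swaps the sites $x$ and $y$ of a window $I$, then

$$|V_x-V_y|=|\langle\sigma^3_x,X_I-\tau X_I\tau\rangle|\le e(\tau).$$

The drop across the cut is thus covered by (15).

Let $\tau$ now swap the end sites of block $k$. It is a product of at most $2n$ nearest-neighbor swaps, so (15) and (16) give

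$$e(\tau)\le(Cn)^{n+1}|I|^2\varepsilon .\tag{A1}$$

This proves the lemma if $n$ is bounded or $N>n^2$. We therefore assume that $n$ is large and $N\le n^2$.

*The reservoir.* Call block $k$, and each predecessor longer than $\sqrt n$, *long*. Call the other predecessors *short*. At most $n^{3/2}$ predecessors are long. So there is a run $\mathcal A$ of consecutive short blocks with $\ell\ge n^3$ sites.

Let $\mathcal R$ be the region from the end of $\mathcal A$ to the end of block $k$. Use the window $I=\mathcal A\cup\mathcal R$, which has $|I|\le3n^6$ and $\varepsilon(I)\le\varepsilon$. By (15) and (16), $e(O)\le(Cn)^{C\sqrt n}\varepsilon$ for each of the following operators $O$:

- the Hamiltonian $H'$;
- a swap across a cut;
- a nearest-neighbor swap or a $\sigma^3_x$ in a short block.

Average $X_I$ over conjugation by the group generated by the swaps and the $\sigma^3_x$ in $\mathcal A$. The result is

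$$\bar X=\sum_jP_j\otimes\Phi_j,$$

where $P_j$ projects onto $j$ up spins in $\mathcal A$ and $\Phi_j$ is a Hermitian operator on $\mathcal R$. Up to a sign, each group element is a product of at most $\ell^2$ generators. Hence $\|X_I-\bar X\|\le(Cn)^{C\sqrt n}\varepsilon$.

Put $\pi_j=2^{-\ell}\binom\ell j$, and define

$$\|\Phi\|_{\mathcal J}^2=\sum_{j\in\mathcal J}\pi_j\|\Phi_j\|^2,\qquad \Delta^x_j=\sigma^-_x\Phi_j-\Phi_{j+1}\sigma^-_x .$$

Let $y_0$ be the last site of $\mathcal A$ and $y_1=y_0+1$. The operator $\sigma^+_{y_0}\sigma^-_{y_1}$ is a polynomial in $\sigma^3_{y_0}$, $\sigma^3_{y_1}$ and the swap across that cut. Its commutator with $\bar X$ has squared norm

$$\sum_j\pi_j(1-j/\ell)\,\|\Delta_j^{y_1}\|^2 .$$

The average is a contraction. It commutes with $[O,\cdot]$ for $O$ supported in $\mathcal R$, and it annihilates $[H'_{\mathcal A},X_I]$. Taking $\mathcal J=[\ell/4,3\ell/4]$ and $\zeta=2^n\varepsilon$, we therefore have

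$$\|\Delta^{y_1}\|_{\mathcal J},\quad\|[H'_{\mathcal R},\Phi]\|_{\mathcal J},\quad\|[O,\Phi]\|_{\mathcal J}\ \le\ \zeta\tag{A2}$$

for every nearest-neighbor swap $O$ in $\mathcal R$ that is not inside a long block.

*Crossing a long block.* We treat the long blocks from left to right. Suppose (A2) holds for all nearest-neighbor swaps in $\mathcal R$ up to the first site $x_0$ of a long block $\Lambda$. Let $n'$ be the untruncated length of $\Lambda$.

Conjugate $\Delta^{y_1}$ by the swap of $y_1$ and $x_0$, which is a product of at most $2|I|$ of these swaps. This bounds $\Delta^{x_0}$ by $(Cn)^C\zeta$, on the indices $j$ with $j,j+1\in\mathcal J$.

Let $\Pi_i$ project onto $i$ up spins in $\Lambda$, and put $Y_t=\sum_i\Pi_i\Phi_{t-i}$. Since $\sigma^-_{x_0}\Pi_{i+1}=\Pi_i\sigma^-_{x_0}$,

$$[\sigma^-_{x_0},Y_t]=\sum_i\Pi_i\Delta^{x_0}_{t-i-1},\qquad[\sigma^+_{x_0},Y_t]=-\sum_i\Pi_i(\Delta^{x_0}_{t-i})^\dagger .$$

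If $O$ is $H'_{\mathcal R}$ or a swap in $\Lambda$, then $[O,Y_t]=\sum_i\Pi_i[O,\Phi_{t-i}]$. The terms of this sum are mutually orthogonal. Applying (17) to $Y_{j+i}$ gives, for each nearest-neighbor swap $O$ in $\Lambda$,

$$\|\Pi_i[O,\Phi_j]\|^2\le Cq^{2n'}\sum_{j'=j-n'-1}^{j+n'}\Big(\|\Delta^{x_0}_{j'}\|^2+\|[H'_{\mathcal R},\Phi_{j'}]\|^2\Big).$$

On $[\ell/4,3\ell/4]$ we have $\pi_j/\pi_{j'}\le4^{|j-j'|}$. Multiply by $\pi_j$ and sum over $i$ and $j$. Then (A2) extends to the swaps in $\Lambda$, after two changes:

- $\mathcal J$ shrinks by $n'+1$ at each end.
- $\zeta$ is multiplied by $(Cn)^C(4q)^{n'}$. This is at most $(8q)^{n'}$, because $n'>\sqrt n$ and $n$ is large.

*Conclusion.* The total shrinkage at each end is at most $2(N+n)\le\ell/12$. After the last step, therefore,

$$\mathcal J\supset[\ell/3,2\ell/3],\qquad\zeta\le2^n(8q)^{N+n}\varepsilon .$$

By Hoeffding's inequality, the complement of $\mathcal J$ has $\pi$-measure at most $2e^{-\ell/18}$. The voltage drop across block $k$ is at most

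$$\sum_j\pi_j\|[\tau,\Phi_j]\|\le2n\zeta+\sqrt2\,e^{-\ell/36}\,e(\tau).$$

By (A1) and $\ell\ge n^3$, the last term is at most $C\varepsilon$. The total is at most $C(32q)^{n+N}\varepsilon$. ∎
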